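\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\mat{{\mathcal{M}}}
\def\tzmat{{\mathcal{N}}}
\def\her{{\mathcal{H}}}
\def\ideal{{\mathcal{I}}}
\def\mr{{\mathbb{R}}}
\def\mc{{\mathbb{C}}}
\def\tr{{\mathrm{tr}}}
\def\adj{{\mathrm{adj}}}
\def\harm{{\mathrm{Harm}}}

\begin{document}

\title{Degenerate three by three Hermitian matrices\\ and the adjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domokos determined the vanishing ideal and the coordinate ring of the set of three by three Hermitian, or real symmetric, matrices with a repeated eigenvalue. His proof uses generators of algebras of covariants and a computer calculation. We give a short proof by hand that treats both cases at once. The equations are obtained by eliminating the trace from the entries of the adjugate matrix, and the identity $X\,\adj(X)=\det(X)I$ reduces this elimination to a comparison of coefficients. The module structure and the Hilbert series of the coordinate ring come from the same formula.
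\end{abstract}

\section{Introduction}\label{sec:intro}

Let a real space $\her$ of matrices, its complexification $\mat$, and a group $G$ acting on $\mat$ by conjugation be chosen in one of two ways:
\begin{itemize}
\item[(a)] $\her$ consists of the Hermitian $3\times 3$ matrices, $\mat=\mc^{3\times 3}$, and $G=SL(3,\mc)$;
\item[(b)] $\her$ and $\mat$ consist of the real and the complex symmetric $3\times 3$ matrices, and $G=SO(3,\mc)$.
\end{itemize}
Write $I$ for the identity matrix, and $\mat_1$ for the zero locus of
\[\mathcal{P}:\mat\to{\textstyle\bigwedge^3}\mat,\qquad X\mapsto I\wedge X\wedge X^2.\]
Then $\her_1:=\her\cap\mat_1$ is the set of \emph{degenerate} elements of $\her$, those with a repeated eigenvalue. Let $\tzmat\subset\mat$ be the trace zero subspace, and put $\tzmat_1:=\tzmat\cap\mat_1$. We are interested in the vanishing ideals $\ideal(\mat_1)\subset\mc[\mat]$ and $\ideal(\her_1)\subset\mr[\her]$.

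To $X\in\mat$ we attach two cubic forms in $u\in\mc^3$:
\[c(X)(u):=\det(u\,\vert\, Xu\,\vert\, X^2u),\qquad c'(X):=c(X^T).\]
Let $\harm_k$ be the space of harmonic ternary forms of degree $k$, which is the irreducible $SO(3,\mc)$-module of dimension $2k+1$. In case (a) let $W_k$ be the irreducible $G$-module of highest weight $(2k,k)$, that is, $k$ times the highest root. In case (b) let $W_k:=\harm_{2k}$. The following statement collects the main results of \cite{domokos} (see Corollaries 1.2, 4.7, 5.1 and Section 6 there).

\begin{theorem}[Domokos]\label{thm:main}
(i) The coordinate functions of $\mathcal{P}$ generate $\ideal(\mat_1)$. Thus they span its degree three component $\ideal(\mat_1)_3$, and this component generates the ideal. Moreover, $\ideal(\mat_1)=\mc\otimes_{\mr}\ideal(\her_1)$.

(ii) The algebra $\mc[\mat_1]$ is a polynomial ring in the trace over $\mc[\tzmat_1]$, and as $G$-modules
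\[\mc[\tzmat_1]_1\cong W_1,\qquad \mc[\tzmat_1]_d\cong W_0\oplus W_1\oplus\dots\oplus W_d\quad\mbox{for }d\neq 1.\]

(iii) In case (a) the $20$ coefficients of $c$ and $c'$ form a basis of $\ideal(\mat_1)_3\cong \mathrm{S}^3(\mc^3)\oplus\mathrm{S}^3(\mc^3)^\star$. In case (b) the map $c$ takes values in $\harm_3$, and its $7$ coordinate functions form a basis of $\ideal(\mat_1)_3\cong\harm_3$. These bases are minimal generating systems of $\ideal(\mat_1)$.
\end{theorem}

The proof in \cite{domokos} first shows, by deforming Jordan normal forms, that $\her_1$ is Zariski dense in $\mat_1$. It then takes generators of the algebra of covariants on $\mat$, due to Tange \cite{tange} in case (a) and to the classical theory of binary quartics in case (b), and finds the relations among their restrictions to $\mat_1$. Finally, four of the resulting equations are shown to be redundant by computer. Generation by cubics can also be derived from general theorems on syzygies of projected varieties \cite{kwak-park}, \cite{ahn-kwak}. That approach is the closest to ours, and it is discussed in Remark~\ref{remark:earlier}.

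None of these tools is needed below. We start from the familiar fact that a degenerate matrix is the sum of a scalar matrix and a matrix of rank at most one. In Section~\ref{sec:rankone} we write the ideal of $2\times 2$ minors in a form suited to eliminating the scalar. The elimination is done in Section~\ref{sec:ideal} and gives (i); this part is self-contained and uses no representation theory. In Section~\ref{sec:ring} we deduce (ii) and (iii) from textbook facts on $G$-modules. Sections~\ref{sec:hilbseries} and \ref{sec:real} recover the Hilbert series, the algebra of covariants on $\mat_1$, and the real generators. The partial results of \cite{domokos} on $n\times n$ matrices are independent of Theorem~\ref{thm:main} and are not treated here.

\section{Matrices of rank at most one}\label{sec:rankone}

Let $X=(x_{ij})$ be the generic element of $\mat$, with entries in $S:=\mc[\mat]$. Set
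\[t:=\tfrac13\tr(X),\qquad A:=X-tI,\qquad p:=\tfrac16\tr(A^2),\qquad B:=A^2-2pI.\]
The matrices $A$ and $B$ have trace zero, and
\begin{equation}\label{eq:powers}
X=A+tI,\qquad X^2=B+2tA+(t^2+2p)I.
\end{equation}
Fix a basis of $\tzmat$ contained in $\her$. Let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be the coordinates of $A$ and $B$ in this basis, so $m=8$ in case (a) and $m=5$ in case (b). Then
\[S=R[t],\qquad\mbox{where } R:=\mc[a_1,\dots,a_m]=\mc[\tzmat],\]
and $p,b_1,\dots,b_m$ are quadratic forms in $R$.

Let $J\subset S$ be the ideal generated by the $2\times 2$ minors of $X$, that is, by the entries of the adjugate $\adj(X)$. Let $v,w$ be columns of three indeterminates, with the convention that $w=v$ in case (b), and define
\[\pi:S\to\mc[v,w],\qquad f\mapsto f(vw^T).\]
The first lemma is the classical description of the Segre and Veronese ideals, and we recall its proof.

\begin{lemma}\label{lemma:segre}
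The kernel of $\pi$ is $J$. Every $f\in S$ that vanishes on $\her_1$ belongs to $J$.
\end{lemma}

\begin{proof}
Clearly $J\subset\ker(\pi)$. As $\pi$ sends monomials to monomials, its kernel is spanned by differences of monomials with equal images. The image of $x_{i_1j_1}\cdots x_{i_dj_d}$ records the multiset of row indices and the multiset of column indices in case (a), and the multiset of all $2d$ indices in case (b). The congruences $x_{ij}x_{kl}\equiv x_{il}x_{kj}$ modulo $J$ allow us to permute the column indices. In case (b), where $x_{ij}=x_{ji}$, they allow us to permute all the indices. So monomials with equal images are congruent modulo $J$.

If $f$ vanishes on $\her_1$, then $f(v\bar v^T)=0$ for all $v\in\mc^3$ in case (a), and for all $v\in\mr^3$ in case (b). Thus $\pi(f)$ vanishes on a real form of $\mc^6$, respectively $\mc^3$, and hence is zero.
\end{proof}

The point of the next lemma is that the coefficients in the sum can be taken from $R$, so they do not involve $t$.

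\begin{lemma}\label{lemma:key}
We have $J=(t^2-p)S+\sum_{i=1}^mR\,(b_i-ta_i)$.
\end{lemma}

\begin{proof}
Put $q:=t^2-p$ and $E:=B-tA$, so $E$ has coordinates $e_i:=b_i-ta_i$. Substituting \eqref{eq:powers} into the Cayley--Hamilton formula
$\adj(X)=X^2-\tr(X)X+\frac12(\tr(X)^2-\tr(X^2))I$
gives
\begin{equation}\label{eq:adj}
\adj(X)=E+qI.
\end{equation}
Since $\tr(E)=0$, the ideal $J$ is generated by $q,e_1,\dots,e_m$. It remains to see that the $R$-module $L:=qS+\sum_i Re_i$ is an ideal of $R[t]$, that is, $te_i\in L$ for all $i$. The identity $X\,\adj(X)=\det(X)I$ reads $(A+tI)(E+qI)=\det(X)I$, and its trace zero part is
\[tE=-qA-\bigl(AE-\tfrac13\tr(AE)I\bigr).\]
All entries of the right hand side lie in $L$, because $A$ has entries in $R$.
\end{proof}

\section{The ideal of degenerate matrices}\label{sec:ideal}

\begin{proposition}\label{prop:elimination}
The ideal $K:=J\cap R$ of $R$ is generated by the cubics $a_ib_j-a_jb_i$.
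\end{proposition}

\begin{proof}
These cubics lie in $K$, since $a_ib_j-a_jb_i=a_i(b_j-ta_j)-a_j(b_i-ta_i)$. Conversely, let $f\in K$, and use Lemma~\ref{lemma:key} to write
\[f=(t^2-p)h+\sum_ir_i(b_i-ta_i),\qquad h\in R[t],\quad r_i\in R.\]
If $h$ were non-zero, the right hand side would have degree at least two in $t$. So $h=0$, and comparing the coefficients of $t$ and of $1$ we get
\[\sum_ir_ia_i=0,\qquad f=\sum_ir_ib_i.\]
The claim follows because every relation among the variables $a_i$ is a combination of the trivial (Koszul) relations. Explicitly, we may treat each degree separately and assume that the $r_i$ are forms of the same degree $d$. Write $\partial_j:=\partial/\partial a_j$. Differentiating $\sum_ir_ia_i=0$ gives $r_j=-\sum_ia_i\partial_jr_i$, and Euler's formula gives $d\,r_j=\sum_ia_i\partial_ir_j$. Therefore
\[(d+1)f=\sum_{i,j}(\partial_ir_j-\partial_jr_i)\,a_ib_j=\sum_{i,j}(\partial_ir_j)(a_ib_j-a_jb_i).\qedhere\]
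\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
By \eqref{eq:powers} we have $\mathcal{P}(X)=I\wedge A\wedge B$. Hence the coordinate functions of $\mathcal{P}$ span the same space as the $a_ib_j-a_jb_i$, and they generate $KS$ by Proposition~\ref{prop:elimination}. Consequently
\[KS\subset\ideal(\mat_1)\subset\{f\in S\mid f\mbox{ vanishes on }\her_1\}=\mc\otimes_{\mr}\ideal(\her_1).\]
Suppose that $f=\sum_kf_kt^k$, with $f_k\in R$, vanishes on $\her_1$. Adding a real scalar matrix preserves $\her_1$ and the values of the $f_k$, while it shifts $t$ by an arbitrary real number. So each $f_k$ vanishes on $\her_1$, and $f_k\in J\cap R=K$ by Lemma~\ref{lemma:segre}. Thus $f\in KS$, and both inclusions are equalities.
\end{proof}

\begin{remark}\label{remark:earlier}
(i) The projective variety of $\tzmat_1$ is the projection from the point $I$ of the Segre variety $\mathbb{P}^2\times\mathbb{P}^2$, respectively of the Veronese surface. These projected Severi varieties were studied by Iliev and Manivel, and the cubics $a_ib_j-a_jb_i$ occur as equations for them in Section 3 of \cite{iliev-manivel}. As is pointed out in \cite{domokos}, case (b) can also be derived from the known ideal of the binary quartics that are squares, see \cite{chipalkatti}.

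(ii) Suppose that the ideal of a projective variety is generated by quadrics whose syzygies are generated by linear ones. Then the ideal of an isomorphic projection from a point is generated in degree at most three, see Kwak and Park \cite{kwak-park} and Theorem 3.1 of Ahn and Kwak \cite{ahn-kwak}. Together with the known syzygies of the $2\times2$ minors, this shows that $K$ is generated by cubics, which then remain to be identified. Viewing $S/J$ as an $R$-module generated by $1$ and $t$ is the method of those papers, and is related to Green's partial elimination ideals \cite{green}. Lemma~\ref{lemma:key} is an explicit instance of the presentation obtained in Corollary 2.3 of \cite{ahn-kwak} from a long exact sequence of $\mathrm{Tor}$ groups. Likewise, Proposition~\ref{prop:ring} below is an instance of the normality results in \cite{alzati-russo}, \cite{kwak-park}. Our simplification is that one matrix identity replaces both the knowledge of the syzygies and the homological algebra, and that it yields the generators themselves.
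\end{remark}

\section{The coordinate ring and minimal generators}\label{sec:ring}

We have $\mat_1=\tzmat_1+\mc I$ and $\ideal(\mat_1)=KS$, where $K$ is the kernel of $\pi$ on $R$. Hence
\begin{equation}\label{eq:rings}
\mc[\mat_1]=(R/K)[t],\qquad \mc[\tzmat_1]=R/K\cong\pi(R).
\end{equation}
Grade $Q:=\pi(S)$ by $Q_d:=\pi(S_d)$. Then $Q_d$ consists of all forms of bidegree $(d,d)$ in $v,w$ in case (a), and of all forms of degree $2d$ in $v$ in case (b). The map $\pi$ is $G$-equivariant for the action $g\cdot(v,w)=(gv,(g^T)^{-1}w)$. Put $z:=\pi(t)=\frac13w^Tv$.

\begin{proposition}\label{prop:ring}
We have $Q=\pi(R)\oplus\mc z$.
\end{proposition}

\begin{proof}
Applying $\pi$ to \eqref{eq:adj} we get
\begin{equation}\label{eq:z}
z^2=\pi(p),\qquad z\,\pi(a_i)=\pi(b_i).
\end{equation}
So $\pi(R)+\mc z$ is a subalgebra, and it is the whole of $Q=\pi(R)[z]$. The sum is direct because $J$ contains no non-zero linear form.
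\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
The classical decomposition into harmonic polynomials states that
\begin{equation}\label{eq:harmonics}
Q_d\cong W_0\oplus W_1\oplus\dots\oplus W_d;
\end{equation}
see \S13.2 of \cite{fulton-harris} for the $SL(3,\mc)$-module $\mathrm{S}^d(\mc^3)\otimes\mathrm{S}^d(\mc^3)^\star$, and \S11.3 for the $SO(3,\mc)$-module $\mathrm{S}^{2d}(\mc^3)$. By Proposition~\ref{prop:ring}, passing from $Q$ to $\pi(R)$ removes only the trivial summand $\mc z$ of $Q_1$. Now use \eqref{eq:rings}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Since $K$ is generated by cubics, $\ideal(\mat_1)_3=K_3$. By Proposition~\ref{prop:ring} its dimension is $\dim R_3-\dim Q_3$. This is $120-100=20$ in case (a), and $35-28=7$ in case (b).

The coefficients of $c$ and $c'$ are cubics that vanish whenever $I,X,X^2$ are linearly dependent, so they lie in $\ideal(\mat_1)_3$. For $g\in G$ we have
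\[c(gXg^{-1})(u)=c(X)(g^{-1}u),\qquad c'(gXg^{-1})(u)=c'(X)(g^Tu).\]
So $c$ and $c'$ are equivariant maps to $\mathrm{S}^3(\mc^3)^\star$ and $\mathrm{S}^3(\mc^3)$. They are non-zero, as both send $\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$ to
\begin{equation}\label{eq:diagonal}
u_1u_2u_3\prod_{i<j}(\lambda_j-\lambda_i).
\end{equation}
By Schur's lemma, the coordinate functions of a non-zero equivariant map to an irreducible module $V$ form a basis of a copy of $V^\star$.

In case (a) we obtain two non-isomorphic irreducible submodules of dimension $10$, and their direct sum fills $\ideal(\mat_1)_3$. In case (b) note that \eqref{eq:diagonal} is harmonic, and that every element of $\her$ is diagonalized by a rotation. So $c$ maps $\her$, and hence its complexification $\mat$, into $\harm_3$. We obtain a copy of the self-dual $7$-dimensional module $\harm_3$, which again fills $\ideal(\mat_1)_3$. Finally, by (i) any basis of $\ideal(\mat_1)_3$ is a minimal generating system.
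\end{proof}

\section{Hilbert series and covariants}\label{sec:hilbseries}

By Theorem~\ref{thm:main} (ii), the multiplicity of $W_k$ in $\mc[\mat_1]_d$ is the coefficient of $y^ks^d$ in
\[\frac1{1-s}\left(\frac1{(1-s)(1-ys)}-s\right).\]

\begin{corollary}\label{cor:hilbert}
The Hilbert series of $\mc[\mat_1]$, and of $\mr[\her_1]$, is
\[\frac{1+3s+6s^2-10s^3+10s^4-5s^5+s^6}{(1-s)^6}\]
in case (a), and
\[\frac{1+2s+3s^2-3s^3+s^4}{(1-s)^4}\]
in case (b).
\end{corollary}

\begin{proof}
The dimension of $Q_d$ is $\binom{d+2}{2}^2$, respectively $\binom{2d+2}{2}$. So the Hilbert series $H(s)$ of $Q$ is $(1+4s+s^2)/(1-s)^5$, respectively $(1+3s)/(1-s)^3$. By \eqref{eq:rings} and Proposition~\ref{prop:ring} the required series is $(H(s)-s)/(1-s)$.
\end{proof}

Theorem 4.5 of \cite{domokos}, which is an intermediate step there, now becomes a consequence. Let $U$ be a maximal unipotent subgroup of $G$, let $\ell$ be a non-zero $U$-invariant linear form on $\tzmat$, and put $D:=\pi(\ell(A))$.

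\begin{corollary}\label{cor:covariants}
We have $\mc[\mat_1]^U=\mc[\tzmat_1]^U[t]$. The elements $z,D$ are algebraically independent, and $\pi$ induces an isomorphism
\[\mc[\tzmat_1]^U\cong\mc[z^2,z^3,D,zD]\]
that sends $p$, $\frac12\det(A)$, $\ell(A)$, $\ell(B)$ to $z^2,z^3,D,zD$. If $y_1,\dots,y_4$ stand for these four generators, their ideal of relations is generated by
\[y_2^2-y_1^3,\qquad y_1y_4-y_2y_3,\qquad y_2y_4-y_1^2y_3,\qquad y_4^2-y_1y_3^2.\]
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:rings}. The elements $z,D\in Q_1^U$ are linearly independent. They are then algebraically independent, because $Q$ is a graded domain and binary forms split into linear factors. By \eqref{eq:harmonics} we have $\dim Q_d^U=d+1$, so $Q^U=\mc[z,D]$. By Proposition~\ref{prop:ring}, $\pi(R)^U$ is spanned by the monomials in $z,D$ other than $z$, so it equals $\mc[z^2,z^3,D,zD]$. The images of the four elements are given by \eqref{eq:z} and by the fact that $vw^T-zI$ has eigenvalues $2z,-z,-z$.

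The relations are checked as in \cite{domokos}. The four binomials are relations, and modulo them every monomial reduces to one of $y_1^iy_3^j$, $y_1^iy_2y_3^j$, $y_3^jy_4$. These have distinct monomials in $z,D$ as images.
\end{proof}

\section{Real forms}\label{sec:real}

\begin{corollary}\label{cor:real}
In case (a) the real and imaginary parts of the ten coefficients of $c$ form a minimal generating system of $\ideal(\her_1)$. They span an $SU(3)$-module isomorphic to the realification of $\mathrm{S}^3(\mc^3)^\star$. In case (b) the seven coordinates of $c$ in a real basis of $\harm_3$ form a minimal generating system of $\ideal(\her_1)$. They span a copy of the $SO(3)$-module of real harmonic cubics.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} (i), real polynomials that form a basis of $\ideal(\mat_1)_3$ generate $\ideal(\her_1)$ minimally. So case (b) follows from Theorem~\ref{thm:main} (iii). In case (a) we have $X^T=\bar X$ on $\her$, so there the coefficients of $c'$ are the complex conjugates of those of $c$. Hence the $20$ real and imaginary parts form a basis of $\ideal(\mat_1)_3$ as well. The module structures follow from the equivariance of $c$, since real representations of compact groups are self-dual.
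\end{proof}

A finite dimensional real representation is determined by its complexification, and $\mc\otimes_{\mr}\mr[\her_1]=\mc[\mat_1]$. So Theorem~\ref{thm:main} (ii) also determines $\mr[\her_1]$ as a graded module over $SU(3)$, respectively $SO(3)$.

\end{document}
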